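\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sla}{\mathfrak{sl}(2,\R)}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\eO}{\mathcal O}
\DeclareMathOperator{\dg}{diag}
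\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Classifying continuous wavelet transforms in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to conjugacy and finite index, all groups $H<\GL(4,\R)$ whose quasi-regular representation is irreducible and square-integrable. The list is explicit and free of repetitions. It extends the three-dimensional classification of Currey, F\"uhr and Oussa, which we recover in a corrected form. In every dimension, we parametrize the groups whose open dual orbit is the complement of a hyperplane. As an application, all groups in the list have compactly supported admissible vectors, and those outside certain specified families have compactly supported atoms.
\end{abstract}

\maketitle

\section{Introduction}

Let $H<\GL(d,\R)$ be closed. The group $\R^d\rtimes H$ acts on ${\rm L}^2(\R^d)$ through the quasi-regular representation
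\[
\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),
\]
and the matrix coefficients $\mathcal W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle$ define the {\bf continuous wavelet transform} with wavelet $\psi$. The wavelet is {\bf admissible} when $\mathcal W_\psi$ is a nonzero multiple of an isometry into ${\rm L}^2(\R^d\rtimes H)$. The group $H$ is {\bf irreducibly admissible} when $\pi$ is irreducible and has an admissible vector.

By \cite{Fu96,Fu10}, this happens exactly when $H^T$ has an open conull orbit $\eO\subset\R^d$ with compact stabilizers. In that case $\R^d\rtimes H$ is nonunimodular and $H$ has finitely many components \cite[Section 3.1]{CFO}. Each such group has its own scale of coorbit spaces, with atomic decompositions \cite{FuCo,FuAt,FRT}. It is therefore of interest to know which groups exist.

\section{Aims and main results}

The identity components of irreducibly admissible groups were classified for $d=2$ by F\"uhr \cite{FuCuba} and for $d=3$ by Currey, F\"uhr and Oussa \cite{CFO}. To our knowledge, only subclasses have been treated for $d=4$: abelian groups \cite{Fu98}, generalized shearlet groups \cite{FRT,Alb}, and examples such as $\GL(2,\R)$ acting on $2\times2$ matrices \cite{GST}. Our aim is the complete list for $d=4$.

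Two neighbouring classifications should be mentioned. Simply transitive affine actions on $\R^3$, and more generally three-dimensional left-symmetric algebras, are studied in \cite{FG,Bai,GA,AEM}. Such actions are an ingredient of class A below; we rederive their known list in the form we need. Linear free divisors in $\C^4$ are classified in \cite{GMNS}, and the hypersurfaces belonging to C2 and C4 appear there.

We write $G$ for the identity component of $H^T$ and $\g$ for its Lie algebra, and we call $\g$ a {\bf wavelet algebra} if $H$ is irreducibly admissible. The $x_j$ are the coordinate forms, $E_{ij}$ the matrix units, and $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$. Block diagonal matrices are written with $\oplus$, linear spans with $\langle\ \rangle$, and $\ell\otimes w$ is the map $\xi\mapsto\ell(\xi)w$.

Our first result holds in every dimension. Let $\R^d=\R e_0\oplus W$. We write $(u,L)$ for the matrix $\left[\begin{smallmatrix}0&0\\u&L\end{smallmatrix}\right]$, which induces the vector field $w\mapsto u+Lw$ on $e_0+W$. These matrices form the algebra $\aff(W)$.

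\begin{definition}
A bilinear product $uv=L_uv$ on $W$ is {\bf unipotent} if all $L_u$ are nilpotent and $[L_u,L_v]=L_{uv-vu}$. A {\bf datum} consists of such a product, a linear map $\varphi$ from $W$ to its derivations with commuting semisimple values, a derivation $D$, and the Lie algebra $\fk$ of a compact group of automorphisms. For all $u,v\in W$ and $R\in\fk$ we require
\begin{gather}
[D,\varphi(u)]=[R,\varphi(u)]=[R,D]=0,\qquad \tr(RD)=\tr(R\varphi(u))=0,\label{eq:d1}\\
\varphi(uv-vu)=\varphi(\varphi(u)v)=\varphi(Dv)=\varphi(Rv)=0.\label{eq:d2}
\end{gather}
The algebra of the datum is
\begin{equation}\label{eq:g}
\g=\{tI+(u,L_u+\varphi(u)+tD+R):t\in\R,\ u\in W,\ R\in\fk\}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:hyp}
For every $d\ge2$, formula \eqref{eq:g} induces a bijection from the $\GL(W)$-orbits of data onto the conjugacy classes of wavelet algebras for which $\eO$ is the complement of a hyperplane.
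\end{theorem}

In the main theorem, $a,b,\kappa,\sigma$ are real parameters, $(p,q)=(\cos\theta,\sin\theta)$ with $0\le\theta<\pi$, and $M$ is a real $2\times2$ matrix taken up to similarity. The symbol $\sim$ indicates parameter values that are identified.

\begin{theorem}\label{thm:main}
Let $H<\GL(4,\R)$ be irreducibly admissible.
\begin{enumerate}
\item[(a)] The algebra $\g$ is conjugate to exactly one member of the classes {\rm A--D} below. Every member of these classes is a wavelet algebra.
\item[(b)] There are admissible vectors in $C_c^\infty(\R^4)$.
\item[(c)] If $\g$ does not belong to an entry marked $*$, there are compactly supported atoms for every polynomially bounded weight. The same holds for {\rm A10} with $\sigma=0$.
\end{enumerate}
\end{theorem}

\noindent{\bf Class A: $\eO$ is the complement of a hyperplane.} These are the algebras \eqref{eq:g} of the following data on $W=\R^3$. Only nonzero products of basis vectors are shown. First, $\varphi=0$ and $\fk=0$:
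{\small\[
\begin{array}{l|l|l|l}
&\text{product}&D&\\ \hline
\text{A1}&\text{zero}&\text{arbitrary}&\text{up to similarity}\\ \hline
\text{A2}&e_1e_1=e_3&\dg(a,b,2a)+Z&Z\in\{0,E_{21},E_{32},E_{31},E_{21}+E_{32}\},\\
&&&Z\text{ commutes with }\dg(a,b,2a)\\ \hline
\text{A3}&e_1e_2=-e_2e_1=e_3&M\oplus\tr M&\\
&&\dg(0,a,a)+E_{32}&\\
&&E_{21}+E_{32}&\\ \hline
\text{A4}&e_1e_1=e_3,&\dg(a,a,2a)+bE_{21}&\\
&e_1e_2=-e_2e_1=e_3&bE_{21}+E_{32}&\\
&&E_{31}&\\ \hline
\text{A5}&e_1e_1=e_2e_2=e_3,&(aI+bJ)\oplus2a&(\kappa,b)\sim(-\kappa,-b)\\
&e_1e_2=-e_2e_1=\kappa e_3&E_{31}&\kappa\sim-\kappa\\ \hline
\text{A6}&e_1e_2=(1+\kappa)e_3,&\dg(a,b,a+b)&\epsilon_i\in\{0,1\},\ \epsilon_1b=\epsilon_2a=0,\\
&e_2e_1=(1-\kappa)e_3&\quad+\epsilon_1E_{31}+\epsilon_2E_{32}&(\kappa,a,b,\epsilon_1,\epsilon_2)\sim(-\kappa,b,a,\epsilon_2,\epsilon_1)\\ \hline
\text{A7}&e_1e_1=e_2,&\dg(a,2a,3a)&\\
&e_1e_2=pe_3,&E_{21}+(p+q)E_{32}+bE_{31}&\\
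&e_2e_1=qe_3&\pm E_{31}&
\end{array}
\]}
Next, $\varphi(u)=f(u)S$ and $\fk=0$:
{\small\[
\begin{array}{l|l|l|l|l|l}
&\text{product}&f&S&D&\\ \hline
\text{A8}^*&\text{zero}&x_1&\dg(0,1,1)&0\oplus M&\\ \hline
\text{A9}^*&\text{zero}&x_1&\dg(0,1,\sigma)&\dg(0,a,b)&-1\le\sigma<1;\\
&&&&&a\le b\text{ if }\sigma=-1\\
&\text{zero}&x_1&E_{22}&aS+E_{31}&\\ \hline
\text{A10}^*&\text{zero}&x_1&0\oplus(\sigma I+J)&0\oplus(aI+bJ)&(\sigma,b)\sim(-\sigma,-b)\\
\text{A11}^*&e_1e_2=pe_3,\ e_2e_1=qe_3&x_1&\dg(0,1,1)&aS+bE_{32}&\\
\text{A12}^*&e_1e_2=e_2e_1=e_3&x_3&\dg(1,-1,0)&aS&a\ge0\\
\text{A13}&e_1e_1=e_2e_2=e_3&x_3&J\oplus0&aS&\\
\text{A14}^*&e_1e_1=e_3&x_2&\dg(1,0,2)&aS&\\
\text{A15}^*&e_1e_1=e_3&\pm x_3&E_{22}&aS&\\
\text{A16}^*&e_1e_1=e_3&x_1&E_{22}&aS+bE_{31}&
\end{array}
\]}
Finally, $\fk\ne0$:
{\small\[
\begin{array}{l|l|l|l|l}
&\text{product}&\varphi(u)&D&\fk\\ \hline
\text{A17}&\text{zero}&0&\dg(a,b,b)&\langle0\oplus J\rangle\\
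\text{A18}^*&\text{zero}&x_1(u)\dg(0,1,1)&\dg(0,b,b)&\langle0\oplus J\rangle\\
\text{A19}&\text{as in A3, or as in A5 with }\kappa\ge0&0&\dg(a,a,2a)&\langle J\oplus0\rangle\\
\text{A20}&\text{zero}&0&aI&\so(3)
\end{array}
\]}

\noindent{\bf Class B: the other solvable algebras for which $\R^4\setminus\eO$ is a union of finitely many subspaces.} Here $\lambda,\mu$ are arbitrary real linear forms in $t$, and $\nu,\nu'$ are nonzero ones. The note $[\nu]$ means $\nu\sim c\nu$ for all $c\ne0$. In B1--B8 we have $\g=\g_1\oplus\{X(t):t\in\R^2\}$, and we put $\nu^\perp(t)=\nu(Jt)$ and $\tilde\lambda(t_1,t_2)=\lambda(t_2,t_1)$.
{\small\[
\begin{array}{l|l|l|l}
&\g_1&X(t)&\\ \hline
\text{B1}&\langle E_{31},E_{41}\rangle&\dg(t_1,t_2,\lambda,\mu)&(\lambda,\mu)\sim(\mu,\lambda)\\
&&\dg(t_1,t_2,\lambda,\lambda)+\nu(E_{43}-E_{34})&\nu\sim-\nu\\
&&\dg(t_1,t_2,\lambda,\lambda)+\nu E_{43}&[\nu]\\
&&\dg(t_1,t_2,t_2,\lambda)+\nu E_{32}&[\nu]\\
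&&\dg(t_1,t_2,t_2,t_2)+t_1E_{32}+t_2E_{42}&\\
&&\dg(t_1,t_2,t_2,t_2)+\nu E_{43}+\nu^\perp E_{42}&[\nu]\\
&&\dg(t_1,t_2,t_2,t_2)+\nu(E_{32}+E_{43})&[\nu]\\
&&\dg(t_1,t_2,t_2,t_2)+\nu(E_{32}+E_{43})+\nu^\perp E_{42}&\\ \hline
\text{B2}&\langle E_{31}+E_{42},E_{41}\rangle&\dg(t_1,t_2,t_1+\lambda,t_2+\lambda)&\\
&&\dg(t_1,t_2,t_1,t_2)+\nu E_{42}&[\nu]\\
&&\dg(t_1,t_2,t_2,2t_2-t_1)+\nu E_{32}&[\nu]\\ \hline
\text{B3}&\langle E_{31},E_{42}\rangle&\dg(t_1,t_2,\lambda,\mu)&(\lambda,\mu)\sim(\tilde\mu,\tilde\lambda)\\
&&\dg(t_1,t_2,t_2,\mu)+\nu E_{32}&[\nu]\\
&&\dg(t_1,t_2,t_2,t_1)+\nu E_{32}+\nu'E_{41}&[\nu],[\nu'],\ (\nu,\nu')\sim(\tilde\nu',\tilde\nu)\\ \hline
\text{B4}&\langle E_{31}+E_{43},E_{41}\rangle&\dg(t_1,t_2,t_1+\lambda,t_1+2\lambda)&\\
&&\dg(t_1,t_2,t_1,t_1)+\nu E_{43}&[\nu]\\ \hline
\text{B5}&\langle E_{31}+E_{43},E_{42}\rangle&\dg(t_1,t_2,t_1+\lambda,t_1+2\lambda)&\\
&&\dg(t_1,t_2,t_1,t_1)+\nu E_{41}&\nu\sim c\nu\text{ for }c>0\\
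&&\dg(t_1,t_2,t_2,2t_2-t_1)+\nu E_{32}&[\nu]\\ \hline
\text{B6}^*&\langle E_{31}+E_{44},E_{41}\rangle&\dg(t_1,t_2,t_1,\lambda)&\\
\text{B7}^*&\langle E_{31}+E_{44},E_{42}\rangle&\dg(t_1,t_2,t_1,\lambda)&\\
\text{B8}&\langle E_{31},E_{41},E_{43}-E_{34}\rangle&\dg(t_1,t_2,\lambda,\lambda)&
\end{array}
\]}
\begin{itemize}
\item[B9.] $\langle E_{41}\rangle\oplus\{X(t):t\in\R^3\}$, where $X(t)$ is one of
\begin{align*}
&\dg(t_1,t_2,t_3,\lambda),&&\lambda(t_1,t_2,t_3)\sim\lambda(t_1,t_3,t_2);\\
&\dg(t_1,t_2,t_3,t_2)+\nu E_{42},&&[\nu];\\
&t_1\oplus(t_2I+t_3J)\oplus(at_1+bt_2).
\end{align*}
\item[B10.] The algebras $\R^4$, $\R^2\times\C$ and $\C^2$, acting on themselves by multiplication.
\item[B11.] The algebras of all maps of $\C^2$ of one of the following forms, with variables $t,u\in\C$ and $s\in\R$:
\begin{align*}
(z,w)&\mapsto(tz,\ (\gamma\,{\rm Re}\,t+ir\,{\rm Im}\,t)w+uz),&&\gamma\in\C,\ {\rm Im}\,\gamma\ge0,\ r\in\mathbb Q;\\
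(z,w)&\mapsto(tz,\ \bar tw+({\rm Re}\,t)\bar z+uz);\\
(z,w)&\mapsto(tz,\ (a\,{\rm Re}\,t+is)w+uz).
\end{align*}
\end{itemize}

\noindent{\bf Class C: the remaining solvable algebras.} We identify $\xi\in\R^4$ with $\left[\begin{smallmatrix}x_1&x_2\\x_3&x_4\end{smallmatrix}\right]$.
\begin{itemize}
\item[C1.] $\langle E_{31}+E_{42},E_{21}+E_{43}\rangle\oplus\{\dg(t_1,\lambda,t_1+t_2-\lambda,t_2):t\in\R^2\}$, with $\lambda\sim t_1+t_2-\lambda$.
\item[C2.] $\langle E_{31}+E_{42}\rangle\oplus\{\dg(t_1,t_2,t_3,t_4):t_1+t_4=t_2+t_3\}$.
\item[C3.] $\{\xi\mapsto sJ\xi+\xi B: s\in\R,\ B\text{ upper triangular}\}$.
\item[C4.] $\langle I,\dg(0,1,2,3),Z,Z^2\rangle$, with $Z=E_{21}+E_{32}+E_{43}$.
\end{itemize}

\noindent{\bf Class D: the non-solvable algebras other than A20.}
\begin{itemize}
\item[D1.] $\{\xi\mapsto B\xi+t\xi M:B\in\sla,\ t\in\R\}$, with $\tr M=1$.
\item[D2.] $\{\xi\mapsto B\xi+t\xi J:B\in\gl(2,\R),\ t\in\R\}$.
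\item[D3.] $\mathfrak{su}(2)\oplus\langle(1+ia)I\rangle$ on $\C^2$, with $a\ge0$.
\item[D4.] $\mathfrak u(2)\oplus\langle I\rangle$ on $\C^2$.
\item[D5.] $\{s\oplus(tI+R):s,t\in\R,\ R\in\so(3)\}$.
\item[D6.] $\so(4)\oplus\langle I\rangle$.
\end{itemize}

Part (a) is proved in Sections \ref{sec:solv} and \ref{sec:nonsolv}, and parts (b) and (c) in Section \ref{sec:atoms}. Several features have no counterpart in dimension three. The boundary of $\eO$ may contain a quadric or a cubic cone, and B11 has a parameter that must be rational. The same proof gives the following version of \cite[Theorem 2.1(a)]{CFO}.

\begin{corollary}\label{cor:3}
The wavelet algebras for $d=3$ are, up to conjugacy and without repetition:
\begin{enumerate}
\item the algebras \eqref{eq:g} with zero product and $(\varphi(u),D,\fk)$ equal to $(0,M,0)$, $(x_1(u)E_{22},aE_{22},0)$ or $(0,aI,\so(2))$;
\item the algebras \eqref{eq:g} with $e_1e_1=e_2$, $\varphi=0$, $\fk=0$, and $D=\dg(a,2a)$ or $D=E_{21}$;
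\item $\langle E_{31}\rangle\oplus\{\dg(t_1,t_2,\alpha t_1+\beta t_2)\}$, with $(\alpha,\beta)\in\R^2$;
\item $\langle E_{31}\rangle\oplus\{\dg(t_1,t_2,t_2)+\nu E_{32}\}$, with $\nu\neq0$ up to a factor;
\item $\R^3$, $\R\times\C$ and $\so(3)\oplus\langle I\rangle$.
\end{enumerate}
\end{corollary}

In the arXiv version of \cite{CFO}, family (3) is represented by the cases (1.c), (2.j), (2.k) and (2.m). These miss $(\alpha,\beta)=(0,0)$ and the pairs $(\alpha,1-\alpha)$ with $\alpha\ne0,1$. Some parameters there are also redundant; for example, case (2.f) is a single conjugacy class.

We do not obtain an explicit list for $d\ge5$. Remark \ref{rem:wild} explains why none can be expected for all $d$ at once.

\section{Preliminaries}

\subsection{Recognizing wavelet algebras}
Let $V=\R^d$. For a subalgebra $\g\subset\gl(V)$ with connected Lie group $G$, put $\Omega=\{\xi:\g\xi=V\}$. This set is Zariski open, and its finitely many components are the open $G$-orbits.

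\begin{lemma}\label{lem:crit}
A wavelet algebra satisfies $\Omega=\eO$ and the following conditions.
\begin{enumerate}
\item[(i)] $\Omega\ne\emptyset$, and its points have compact stabilizers in the Lie group $G$.
\item[(ii)] The normalizer of $\g$ in $\GL(V)$ is transitive on $\Omega$.
\end{enumerate}
Conversely, suppose that {\rm(i)} holds and that a finite group $\Gamma$ normalizes $\g$ and permutes the components of $\Omega$ transitively. Then $(\Gamma G)^T$ is irreducibly admissible.
\end{lemma}

\begin{proof}
Everything follows from the orbit characterization in the introduction, except that $G$ must be shown to be closed in the converse. Let $g_n\in G$ tend to $g\in\GL(V)$, and let $\xi\in\Omega$. Since $g$ normalizes $\g$, we have $g\xi\in\Omega$, so $g\xi$ lies in the component $G\xi$. The map $G\to G\xi$ is proper by (i). Hence a subsequence of $(g_n)$ converges in $G$.
\end{proof}

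The same characterization shows that the possible groups $H^T$ for a given $G$ are the preimages of those finite subgroups of $N_{\GL(V)}(G)/G$ that are transitive on the components of $\Omega$.

We write $\fk$ for the stabilizer in $\g$ of a point of $\Omega$. Under (i) it is conjugate to a subalgebra of $\so(d-1)$. For $d\le4$ it is therefore $0$, $\so(2)$ or $\so(3)$. Stabilizers on a simply connected orbit are connected, so on such an orbit (i) is automatic when $\fk=0$.

\subsection{Relative invariants}
A nonzero complex polynomial is a {\bf relative invariant} if $G$ acts on it by a character. The following argument is standard for prehomogeneous vector spaces \cite{SK}.

Let $\g$ be solvable and satisfy (i). The elements of $[\g,\g]$ are nilpotent and those of $\fk$ are semisimple, so $\fk$ has a complement $\g'\supset[\g,\g]$. Choose a basis $X_1,\dots,X_d$ of $\g'$ and put $P(\xi)=\det(X_1\xi,\dots,X_d\xi)$. This is a nonzero form of degree $d$. As $G$ acts trivially on $\g/\g'$,
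\begin{equation}\label{eq:P}
P(g\xi)=\det g\,(\det\Ad g)^{-1}P(\xi)\qquad(g\in G).
\end{equation}

\begin{lemma}\label{lem:P}
We have $\Omega=\{P\ne0\}$. Up to scalars, the irreducible relative invariants are the irreducible complex factors of $P$, and the normalizer of $\g$ permutes them. There are $m\ge1$ distinct linear factors, and they are linearly independent.
\end{lemma}

\begin{proof}
The complex analogue $\Omega_\C$ of $\Omega$ is connected, hence a single orbit of the complexified group. No relative invariant vanishes on it, so $\Omega_\C=\{P\ne0\}$, and every irreducible relative invariant divides $P$. Conversely, the factors of $P$ are relative invariants because $G$ is connected. Lie's theorem gives a linear one. Relative invariants with the same character are proportional, since their quotient is constant on $\Omega_\C$. Thus distinct linear factors have distinct characters and are independent.
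\end{proof}

\subsection{A normal form}
Let $Q=T\ltimes U$ be a real algebraic matrix group with Lie algebra $\fq=\ft\oplus\fu$. Assume that $U$ is unipotent and that $T$ is commutative and consists of semisimple matrices. Let $\g_1\subset\fq$ be a $Q$-invariant subspace, and let $\tau:\fq\to\fa$ be a linear map vanishing on $\fu+\g_1$. Consider the subalgebras $\g_1\subset\g\subset\fq$ for which $\tau:\g/\g_1\to\fa$ is bijective.

\begin{lemma}\label{lem:nf}
{\rm(a)} Up to conjugation by $U$, we have $\g=\g_1\oplus\{\delta(t)+n(t):t\in\fa\}$, where $\delta:\fa\to\ft$ and $n:\fa\to\fu$ are linear, $\tau\delta={\rm id}$, and $[\delta(\fa),n(\fa)]=0$.

{\rm(b)} Suppose that $\g_1\subset\fu$ and that the centralizer $\mathfrak z$ of $\delta(\fa)$ in $\fu/\g_1$ is abelian. Then every linear map $n:\fa\to\mathfrak z$ gives a subalgebra. Its $Q$-conjugacy class determines $\delta$, and determines $n$ exactly up to $\Ad T$.
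\end{lemma}

\begin{proof}
A Cartan subalgebra $\mathfrak c$ of $\g$ maps onto the abelian quotient $\g/\g_1$. The semisimple part of $X\in\mathfrak c$ lies in $\fq$, depends linearly on $X$, and commutes with $\mathfrak c$. By the conjugacy of maximal tori, an element of $U$ moves all these parts into $\ft$. This proves (a).

In (b), the first claim is clear, and $\delta$ is invariant because $Q$ acts trivially on $\fq/\fu$. Moreover, $\delta(t)+n(t)$ is a Jordan decomposition in the Lie algebra of $Q/\exp\g_1$. Hence an element of $Q$ relating two normal forms fixes $\delta$ modulo $\g_1$. Modulo $\exp\g_1$ it therefore lies in $T\exp\mathfrak z$, and $\exp\mathfrak z$ fixes $n$.
\end{proof}

\section{Classification of the solvable groups}\label{sec:solv}

The factorization of $P$ divides the solvable wavelet algebras into three conjugation-invariant classes.
\begin{itemize}
\item $P$ is a power of a linear form. Theorem \ref{thm:hyp} and Proposition \ref{prop:A} give A1--A19.
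\item All factors are linear and $m\ge2$. Proposition \ref{prop:B} gives class B.
\item Some irreducible factor is nonlinear. Proposition \ref{prop:C} gives class C.
\end{itemize}

\subsection{The complement of a hyperplane}
In this subsection $d$ is arbitrary and $\g$ need not be solvable. Call a subalgebra of $\aff(W)$ simply transitive if its connected group is.

Unipotent products correspond to simply transitive algebras of nilpotent matrices through $\fn=\{(u,L_u):u\in W\}$. Indeed, the orbit of the origin under $\exp\fn$ is open, and orbits of unipotent groups are closed. A map $B$ is a derivation exactly when $(0,B)$ normalizes $\fn$.

We use Auslander's theorem \cite{Aus}: a simply transitive group of affine maps is solvable, and the unipotent radical of its Zariski closure is again simply transitive. The next lemma is a familiar consequence; compare \cite{FG,DO}.

\begin{lemma}\label{lem:aus}
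Every simply transitive algebra has the form $\mathfrak b=\{(u,L_u+\varphi(u))\}$ for a unique datum with $D=0$ and $\fk=0$. If $(0,B)$ normalizes $\mathfrak b$, then $B$ is a derivation, $[B,\varphi(W)]=0$, and $\varphi\circ B=0$.
\end{lemma}

\begin{proof}
By Auslander's theorem, the algebraic hull of $\mathfrak b$ is $\fn\oplus\ft$, where the ideal $\fn$ of nilpotent elements is simply transitive and $\ft$ is the stabilizer of the origin. The algebra $\ft$ is abelian. It is algebraic and has no nonzero nilpotent elements, so its elements are semisimple. Thus $\mathfrak b$ has the stated form with $\varphi:W\to\ft$.

If $(0,B)$ normalizes $\mathfrak b$, it normalizes $\fn$ and $\ft$. Since $\ft+\R B$ is solvable, $[B,\ft]$ consists of nilpotent elements, and so it is zero. Hence
\[
[(0,B),(u,L_u+\varphi(u))]=(Bu,L_{Bu})\in\mathfrak b,
\]
which gives $\varphi(Bu)=0$. This applies to all $B\in\ft$. The bracket of the elements of $\mathfrak b$ over $u$ and $v$ is the element of $\fn$ over $uv-vu+\varphi(u)v-\varphi(v)u$. Therefore $\varphi(uv-vu)=0$.

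For uniqueness, take any datum representing $\mathfrak b$, with nilpotent algebra $\fn'$. The hull of $\mathfrak b$ lies in the sum of $\fn'$ and the hull of $\varphi'(W)$. Hence $\fn\subset\fn'$, and the dimensions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
For a datum, \eqref{eq:d1} and \eqref{eq:d2} show that \eqref{eq:g} is a Lie algebra normalized by $\exp\fn$. Since $\g e_0=V$, it follows that $\Omega=\{x_0\ne0\}$. The two half-spaces are simply connected and are exchanged by $-I$. The stabilizer of $e_0$ is thus the compact connected group with Lie algebra $\fk$, and Lemma \ref{lem:crit} applies.

Conversely, let $\g$ be a wavelet algebra with $\Omega=\{x_0\ne0\}$, so that $\g\subset\R I+\aff(W)$. Let $\fk$ be the stabilizer of $e_0$. By Weyl's theorem a Levi subalgebra fixes a point of $e_0+W$, so some Levi subalgebra lies in $\fk$. The ideal $\mathfrak j=[\g,{\rm rad}\,\g]$ consists of nilpotent matrices, and hence is orthogonal to $\g$ for the form $\tr(XY)$. Since $\fk+\mathfrak j$ contains $[\g,\g]$, it is an ideal, and so is $\g'=\fk^\perp=(\fk+\mathfrak j)^\perp$. The form is negative definite on $\fk$, whence $\g=\fk\oplus\g'$.

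As $\g'$ is $G$-invariant, $\g'\xi=V$ for all $\xi\in e_0+W$. Thus $\mathfrak b=\g'\cap\aff(W)$ acts transitively on $e_0+W$ with discrete stabilizers, and is simply transitive. The element of $\g'$ sending $e_0$ to $e_0$ has the form $I+(0,D)$. Its brackets with $\fk$ lie in $\g'\cap\fk=0$. Apply Lemma \ref{lem:aus} to $\mathfrak b$, with $B=D$ and with $B\in\fk$. This gives all conditions for a datum except those on traces. For $R\in\fk$ we have $\tr R=0$, and $\tr(RL_u)=0$ because $\fn$ is an ideal of nilpotent matrices in $\fn+\fk$. So the trace conditions say exactly that $\g'=\fk^\perp$.

This last observation and the uniqueness in Lemma \ref{lem:aus} show that an algebra \eqref{eq:g} determines its datum. Finally, a matrix conjugating two such algebras preserves $W$. After composition with an element of $\pm G$ it fixes $e_0$, and then it carries one datum to the other.
\end{proof}

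\subsection{The data in dimensions two and three}
By Engel's theorem, an algebra of nilpotent matrices in $\aff(\R^3)$ consists, in suitable coordinates, of fields
\begin{equation}\label{eq:tri}
a\partial_x+(b+\alpha x)\partial_y+(c+\beta x+\gamma y)\partial_z .
\end{equation}
Let ${\rm pr}$ be the homomorphism that deletes the last term. Its values lie in the Heisenberg algebra $\langle\partial_x,x\partial_y,\partial_y\rangle$, in which every subalgebra of dimension at least two contains $\partial_y$.

\begin{lemma}\label{lem:prod}
The unipotent products on $\R^2$ are, up to isomorphism, zero and $e_1e_1=e_2$. On $\R^3$ they are those of {\rm A1--A7}, with $\kappa\sim-\kappa$ as the only identification.
\end{lemma}

\begin{proof}
On $\R^2$ we have $\fn=\langle\partial_x+\alpha x\partial_y,\partial_y\rangle$. On $\R^3$ we first find a nonzero constant central field in $\fn$. Nonzero fields in $\fn$ vanish nowhere, so a nontrivial kernel of ${\rm pr}$ on $\fn$ is spanned by $\partial_z$. If the kernel is trivial, $\fn$ contains fields
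\[
X=x\partial_y+(c+\beta x)\partial_z,\qquad Y=\partial_x+(c'+\beta'x+\gamma y)\partial_z;
\]
there is no $y\partial_z$ term in $X$ because $X$ has no zero. Then $[Y,X]=\partial_y+(\beta-\gamma x)\partial_z$ and $[Y,[Y,X]]=-2\gamma\partial_z$. So $\gamma=0$, and $[Y,X]$ is constant and central.

We may therefore choose the coordinates with $\partial_z\in\fn$. The other two basis fields are
\[
\partial_x+\alpha x\partial_y+(b_{11}x+b_{12}y)\partial_z,\qquad\partial_y+(b_{21}x+b_{22}y)\partial_z.
\]
Their bracket is $(b_{21}-b_{12}+\alpha b_{22}x)\partial_z$, so $\alpha b_{22}=0$. If $\alpha\ne0$ and $(b_{12},b_{21})\ne0$, we replace $e_2$ by $e_1e_1$ and rescale $e_3$ to obtain A7. The ratio $u(uu):(uu)u=p:q$ is an invariant.

In all other cases the products span at most a line, which annihilates $W$ on both sides. In a suitable basis, $uv=\omega(u,v)e_3$ for a bilinear form $\omega$ on $W/\R e_3$, determined up to congruence and a nonzero factor. If its symmetric part is zero we get A1 or A3. If that part has rank one we get A2 or A4. If it is definite or indefinite we get A5 or A6. In the last two cases a similitude with multiplier $c$ has determinant $\pm c$, and both signs occur, so exactly $|\kappa|$ is invariant.
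\end{proof}

\begin{proposition}\label{prop:A}
The entries {\rm A1--A20} represent each orbit of data on $\R^3$ exactly once. Items {\rm(1)} and {\rm(2)} of Corollary \ref{cor:3} do so on $\R^2$.
\end{proposition}

\begin{proof}
{\it Step 1: $\varphi=0$ and $\fk=0$.} We must classify derivations modulo automorphisms. For A1 this is similarity.

In A7 an automorphism is determined by the image of $e_1$, which can be any vector with $x_1\ne0$. The derivations are spanned by $\dg(1,2,3)$ and the commuting matrices $Z=E_{21}+(p+q)E_{32}$ and $E_{31}$. A derivation with nonzero diagonal is conjugate to its diagonal. On $\langle Z,E_{31}\rangle$ the automorphisms act by $\dg(s,s^2)$, $s\ne0$. This gives the three lines of A7.

In A2--A6 the automorphisms and derivations are
\[
\begin{bmatrix}g&0\\ *&c\end{bmatrix}\text{ with }\omega(g\cdot,g\cdot)=c\,\omega,\qquad
\begin{bmatrix}M&0\\ \ell&\eta\end{bmatrix}\text{ with }\omega(M\cdot,\cdot)+\omega(\cdot,M\cdot)=\eta\,\omega.
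\]
In A2 the derivations are the lower triangular matrices with diagonal $(a,b,2a)$, and every invertible lower triangular matrix is a multiple of an automorphism. We make the semisimple part diagonal. Triangular conjugation within its centralizer then reduces the nilpotent part to exactly one of the five listed matrices.

In A3--A6 we have $\eta=\tr M$. The row $\ell$ matters only modulo the row space of $M-\eta I$, and it transforms by $\ell\mapsto c\ell g^{-1}$. Since $\det(M-\eta I)=\det M$, it can be removed unless $M$ is singular.
\begin{itemize}
\item In A3, $g$ and $M$ are arbitrary and $c=\det g$. A singular $M$ is similar to $\dg(0,a)$ or $E_{21}$, and a nonzero class of $\ell$ can be moved to $(0,1)$.
\item In A4, $g=sI+s'E_{21}$, $c=s^2$ and $M=aI+bE_{21}$. So $M$ is invariant, and $\ell\mapsto(s\ell_1-s'\ell_2,s\ell_2)$. For $a=0$ the nonzero classes are represented by $(0,1)$ and, if also $b=0$, by $(1,0)$.
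\item In A5, $M=aI+bJ$. The group $\R^+{\rm SO}(2)$ fixes $M$ and is transitive on nonzero rows. Reflections change the signs of $\kappa$ and $b$.
\item In A6, $M=\dg(a,b)$ and $M-\eta I=-\dg(b,a)$. Diagonal $g$ rescale $\ell_1$ and $\ell_2$ independently. Exchanging $e_1$ and $e_2$ gives the stated identification.
\end{itemize}

{\it Step 2: $\varphi\ne0$ and $\fk=0$.} The commuting semisimple maps $\varphi(u)$ act faithfully on the sum of their images, which lies in $\ker\varphi$. Hence $\dim\varphi(W)\le\dim\ker\varphi$, and $\varphi(u)=f(u)S$ has rank one. Here $S\ne0$ is a semisimple derivation commuting with $D$. The form $f\neq0$ kills $SW$, $DW$ and all commutators. In particular $S$ is singular, which by Step 1 excludes the products A4 and A7.

For the zero product choose $e_1\in\ker S$ with $f(e_1)=1$, and $e_2,e_3\in\ker f$. Rescaling $e_1$ rescales $S$, so $S|_{\ker f}$ matters up to similarity and a factor. This gives the matrices $S$ of A8--A10. The restriction of $D$ to $\ker f$ is any matrix commuting with $S$, and the factor $-1$ accounts for the stated identifications. Finally $De_1\in\ker S\cap\ker f$, which is nonzero only for $S=E_{22}$. In that case $De_1\in\R e_3$ can be removed by changing $e_1$, unless $De_3=0$. If $De_3=0$, it can be scaled to $0$ or $e_3$.

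For the products A3 and A6, the only choices are $S=\dg(0,1,1)$ and, in A6 with $\kappa=0$, also $S=\dg(1,-1,0)$. In the first case we normalize $f=x_1$ and then $(p,q)$, and obtain A11. An isomorphism preserving $\varphi$ fixes $e_1$ and commutes with $S$ and $E_{32}$, so $p:q$, $a$ and $b$ are invariants. The second case gives A12. There the automorphisms preserving $\varphi$ send $S$ to $\pm S$, and both signs occur.

For A5 we need $S=J\oplus0$ and $\kappa=0$. A dilation and a reflection normalize $f=x_3$. Only rotations then remain, and we obtain A13.

For A2, either $S=\dg(1,0,2)$, which gives A14, or $S=E_{22}$ and $f\in\langle x_1,x_3\rangle$. In the latter case the remaining automorphisms act by $e_1\mapsto se_1+s'e_3$ and $e_3\mapsto s^2e_3$, and rescale $e_2$. They reduce $f$ to exactly one of $x_3$, $-x_3$, $x_1$. The conditions $[D,S]=0$ and $f\circ D=0$ now give A15 and A16. In A14--A16, the automorphisms preserving $\varphi$ commute with $D$.

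{\it Step 3: $\fk\ne0$.} If $\fk=\so(3)$, then $W$ is irreducible, and we get A20. Otherwise $\fk=\langle R\rangle$, where $R$ has eigenvalues $0,\pm i$. By Step 1 the product is that of A1, A3 or A5, and $R$ can be put in the listed form. By \eqref{eq:d1}, $D$ and all $\varphi(u)$ are real scalars on $\ker R$ and on $RW$. For the zero product, \eqref{eq:d2} leaves A17 and A18. For the other products such derivations are multiples of $\dg(1,1,2)$, so $\varphi=0$ and we get A19.

On $\R^2$, the derivations of $e_1e_1=e_2$ are $\dg(a,2a)+bE_{21}$. They reduce to $\dg(a,2a)$ or $E_{21}$, and they allow neither $\varphi\neq0$ nor $\fk\ne0$. The zero product is treated as above.
\end{proof}

\subsection{Several linear invariants}

\begin{proposition}\label{prop:B}
For $d=4$, the solvable wavelet algebras with $m\ge2$ and no nonlinear irreducible factor of $P$ are classified by {\rm B1--B11}. For $d=3$ they are the solvable algebras in items {\rm(3)--(5)} of Corollary \ref{cor:3}.
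\end{proposition}

\begin{proof}
Let $W\subset V$ be the common kernel of the linear factors. They give coordinates identifying $V/W$ with a product $\fa$ of copies of $\R$ and $\C$. Since $\g$ has an open orbit there, it induces all multiplications by elements of $\fa$. Let $\g_1$ be the kernel of $\g\to\fa$. It contains $\fk$, and its elements map $V$ into $W$. If $m=d$, then $\g=\fa$, as in B10.

{\it Step 1: $m=d-1$.} Elements of $\fk$ have rank at most one, so $\fk=0$. Thus $\g_1=\langle\ell\otimes e_d\rangle$, where $\ell$ is a real relative invariant, say $x_1$. Apply Lemma \ref{lem:nf} to the group preserving each linear factor up to a scalar, and let $\lambda$ be the weight on $W$.

If all factors are real, the weights on $\fu/\g_1$ are $\lambda-t_j$ for $2\le j<d$. This gives the first two lines of B9, and items (3) and (4) of the corollary. The only further freedom is to exchange $x_2$ and $x_3$ when $d=4$.

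If $\fa=\R\times\C$, the weights $\lambda-t_2\pm it_3$ are nonzero, so $n=0$. The stabilizer of $(1,1,0,0)$ is generated by $\dg(1,1,1,e^{2\pi\lambda(0,0,1)})$. It is compact exactly when $\lambda(0,0,1)=0$.

{\it Step 2: the algebra $\g_1$ for $d=4$, $m=2$, $\fk=0$.} This algebra is simply transitive on each fibre $\xi+W\subset\Omega$. The determinant of the map $\g_1\to W$, $Y\mapsto Y\xi$, is a real quadratic factor of $P$. Up to scaling and order it is $x_1^2$, $x_1x_2$ or, if $\fa=\C$, the form $x_1^2+x_2^2$.

If $\g_1$ kills $W$, this map is a pencil $x_1M_1+x_2M_2$ of $2\times2$ matrices, up to left and right multiplication. For determinant $x_1^2$, we take $M_1=I$ and $M_2$ nilpotent, and get the algebras $\g_1$ of B1 and B2. For $x_1x_2$, we take $M_1+M_2=I$ and diagonalize, and get that of B3. For $x_1^2+x_2^2$, we take $M_1=I$ and $M_2=J$, and get $\g_1=\{(z,w)\mapsto(0,uz):u\in\C\}$.

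Suppose that $\g_1$ does not kill $W$. By Lemma \ref{lem:aus} and Proposition \ref{prop:A}, it acts on each fibre as $\langle\partial_x+x\partial_y,\partial_y\rangle$ or $\langle\partial_x+y\partial_y,\partial_y\rangle$. In both, the constant fields span the image of the linear part. Hence $\g_1$ has a basis
\[
\ell_1\otimes e_3+(x_j+\ell_2)\otimes e_4,\qquad \ell_3\otimes e_4,
\]
with $j\in\{3,4\}$ and $\ell_i\in\langle x_1,x_2\rangle$. The determinant is $\ell_1\ell_3$, so we may take $\ell_1=x_1$ and $\ell_3\in\{x_1,x_2\}$. Using $x_j+\ell_2$ as a new coordinate gives the algebras $\g_1$ of B4--B7. The eight algebras are distinguished by their action on $W$, the determinant, and the ranks of their elements.

{\it Step 3: B1.} Modulo $\g_1$, the lift of $t\in\R^2$ is uniquely of the form $t_1\oplus(t_2I+\rho(t))$. The $\rho(t)$ are commuting maps of $\langle e_2,e_3,e_4\rangle$ into $W$. Conjugacy of the algebras is conjugacy of $\rho$ by matrices preserving $W$.

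Decompose $\rho$ into generalized weight spaces. If it has no zero weight on $W$, we may assume $\rho(t)e_2=0$. The commuting families of $2\times2$ matrices then give the first three lines of B1. If it has exactly one zero weight on $W$, we get the first or fourth line.

Otherwise $\rho=\alpha E_{32}+\beta E_{43}+\mu E_{42}$ with linear forms $\alpha,\beta,\mu$, and commutativity says that $\alpha$ and $\beta$ are dependent. If $\beta=0$, only the span of $\alpha,\mu$ matters, and we get line 1, 4 or 5. If $\beta\ne0$, the admissible conjugations are triangular. They replace $(\alpha,\beta,\mu)$ by $(s\alpha,s'\beta,ss'\mu+s''\beta)$ with $ss'\ne0$. For $\alpha=0$ we get line 3 or 6. For $\alpha\ne0$ we arrange $\alpha=\beta=\nu$ and $\mu=c\nu^\perp$. The remaining freedom is $(\nu,c)\mapsto(s\nu,sc)$, which gives lines 7 and 8.

{\it Step 4: B2--B7.} A conjugating matrix preserves the lines $\R x_1$ and $\R x_2$, except that it may exchange them in B3. Indeed, $x_1$ is the repeated factor of $P$ in B2, B4 and B6, and in B5 and B7 the element of $\g_1$ killing $W$ singles out $x_2$. Let $Q$ be the group preserving both lines and $\g_1$. It preserves the line through the second listed generator of $\g_1$, hence $\R e_4$, and so it is lower triangular. Conjugating the two generators gives $Q=T\ltimes U$ as follows.
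{\small\[
\begin{array}{l|l|l|l}
&\dg(s_i)\in T&\delta(t)&\text{basis of $\fu/(\fu\cap\g_1)$, with weights}\\ \hline
\text{B2}&s_1s_4=s_2s_3&(t_1,t_2,t_1+\lambda,t_2+\lambda)&E_{32}:t_1-t_2+\lambda;\ \ E_{42}:\lambda;\ \ E_{43}:t_2-t_1\\
\text{B3}&\text{all}&(t_1,t_2,\lambda,\mu)&E_{32}:\lambda-t_2;\ \ E_{41}:\mu-t_1\\
\text{B4}&s_1s_4=s_3^2&(t_1,t_2,t_1+\lambda,t_1+2\lambda)&E_{43}:\lambda;\ \ E_{42}:t_1-t_2+2\lambda\\
\text{B5}&s_1s_4=s_3^2&(t_1,t_2,t_1+\lambda,t_1+2\lambda)&E_{41}:2\lambda;\ \ E_{32}:t_1-t_2+\lambda\\
\text{B6, B7}&s_1=s_3&(t_1,t_2,t_1,\lambda)&E_{31}:0;\ \ E_{32}:t_1-t_2
\end{array}
\]}
By Lemma \ref{lem:nf}, in B2--B5 a term $\nu E_{ij}$ can occur exactly when its weight vanishes, and $\nu$ is determined up to the factors $s_i/s_j$. This produces the listed entries and one more family, with $\g_1$ as in B4:
\begin{equation}\label{eq:bad}
X(t)=\dg(t_1,t_2,(t_1+t_2)/2,t_2)+\nu E_{42}.
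\end{equation}
A matrix normalizing this algebra must fix $\nu$, so $s_4=s_2$ and $s_1s_2=s_3^2>0$. It thus preserves the sign of $x_1x_2$. Hence \eqref{eq:bad} violates Lemma \ref{lem:crit}(ii) and is discarded.

In B6 and B7 we remove the $E_{31}$ term by subtracting a multiple of $E_{31}+E_{44}$. The functional $X\mapsto X_{44}-X_{31}$ on $\fq$ is $Q$-invariant and vanishes on $\g_1$. So $\lambda$ is an invariant.

{\it Step 5: $\fa=\C$ and $\fk=0$.} The normalizer of $\g_1$ is generated by complex conjugation, $T=\C^*\times\C^*$ and $U=I+{\rm Hom}_\R(V/W,W)$. Lemma \ref{lem:nf} gives
\[
X(t)(z,w)=(tz,\lambda(t)w+n(t)\bar z)
\]
with real-linear maps $\lambda,n:\C\to\C$. Here $n=0$ unless $\lambda(t)=\bar t$, and $n$ matters up to a complex factor. The stabilizer of $(1,0)$ is isomorphic to the cyclic group generated by $\exp2\pi X(i)$ modulo $\exp\g_1$. This group is finite exactly when $\lambda(i)\in i\mathbb Q$ and $n(i)=0$. We obtain the first two lines of B11, since complex conjugation sends $(\gamma,r)$ to $(\bar\gamma,r)$.

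{\it Step 6: $m=2$ and $\fk=\langle R\rangle$.} Step 2 applies to the ideal $\g_1\cap\g'$. Since $R$ normalizes it and has nonreal eigenvalues on $W$, it is of type B1 or of complex type. Within its normalizer we may conjugate $R$ to a multiple of $E_{43}-E_{34}$. Average a lift of $t\in\fa$ over $\exp\R R$ and subtract a multiple of $R$. The result is $X(t)=t\oplus\lambda(t)I$ with $\lambda$ real, and $\lambda$ is invariant as half the trace on $W$. For $\fa=\R^2$ this is B8. For $\fa=\C$ the stabilizer is compact exactly when $\lambda(i)=0$, which gives the last line of B11.

{\it Step 7: existence.} If $\fa$ has no complex factor, the components of $\Omega$ are convex, so the stabilizers are trivial or, in B8, circles. They are trivial in B10, and the other cases were checked above. For $\Gamma$ in Lemma \ref{lem:crit} we take the diagonal sign matrices normalizing $\g$. Transitivity is clear in B9--B11 and for $d=3$. In B1--B8, $\Gamma$ contains $-I$ and one of the following:
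\begin{itemize}
\item $\dg(-1,1,1,1)$ in B1 and B8;
\item $\dg(1,-1,1,-1)$ in the first two lines of B2;
\item $\dg(1,-1,-1,1)$ in the lines of B2, B3 and B5 that contain $\nu E_{32}$;
\item $\dg(1,-1,1,1)$ in all other lines.
\end{itemize}
So $\Gamma$ is transitive on the four components.
\end{proof}

\begin{remark}\label{rem:wild}
Let $M_1,M_2$ be commuting endomorphisms of $W=\R^{d-2}$. The algebra
\[
(x_1\otimes W)\oplus\{\dg(t_1,t_2)\oplus(t_1M_1+t_2M_2):t\in\R^2\}
\]
is a wavelet algebra with $P=x_1^{d-1}x_2$. As in Step 3, its conjugacy class determines $(M_1,M_2)$ exactly up to simultaneous similarity. By Gelfand and Ponomarev \cite{GP}, a list for all $d$ would thus classify arbitrary tuples of matrices up to simultaneous similarity, which is a wild problem.
\end{remark}

\subsection{A nonlinear invariant}

\begin{proposition}\label{prop:C}
For $d\le4$, the solvable wavelet algebras for which $P$ has a nonlinear irreducible factor $F$ are classified by {\rm C1--C4}.
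\end{proposition}

\begin{proof}
As $P$ has a linear factor, $F$ has degree two or three and is unique up to a scalar. We may take it to be real.

{\it Degree two.} The rank $k$ of $F$ is $3$ or $4$. If $F$ were semidefinite, $\g$ would act on the quotient by its radical through a solvable subalgebra of $\R I+\so(k)$. Such a subalgebra has dimension at most $1+\lfloor k/2\rfloor<k$, and has no open orbit. So $F$ takes both signs on $\Omega$. By Lemma \ref{lem:crit}(ii), $F$ is equivalent to $-F$. Therefore $d=4$, the signature is $(2,2)$, and we may assume $F=\det\xi$.

The infinitesimal similitudes of $\det$ are the maps $\xi\mapsto B\xi+\xi B'$. Thus $\g\subset\R I+\mathfrak b_1+\mathfrak b_2$, where each $\mathfrak b_i$ is $\so(2)$ or a triangular subalgebra of $\sla$. Transposition of $\xi$ exchanges the two factors. Since $\dim\g\ge4$, they cannot both be $\so(2)$. If exactly one is, then $\g$ is C3.

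Otherwise $\g\subset\ft\oplus\fu$, where $\ft$ is the diagonal part of C2 and $\fu=\langle E_{31}+E_{42},E_{21}+E_{43}\rangle$. The full algebra is excluded, because $\dg(0,1,-1,0)$ fixes the point $(1,0,0,1)$ of an open orbit. Hence $\dim\g=4$.

Suppose $\fu\subset\g$. The characters of $x_1$ and $F$ must be independent, so $\g$ has the form C1. These characters determine $t_1$ and $t_2$, and the other two weights determine the pair $\{\lambda,t_1+t_2-\lambda\}$. Transposition exchanges its members.

Suppose $\fu\not\subset\g$. Then $\g+\fu=\ft+\fu$, so $\g\cap\fu$ is a $\ft$-invariant line and hence one of the two root spaces. Lemma \ref{lem:nf}(a) gives C2.

{\it Degree three.} Now $P=x_1F$. Let $\fn$ be the ideal of nilpotent elements in the algebraic hull of $\g$. It kills $x_1$ and $F$. On the polynomials killed by $\fn$ the hull acts through a torus, so these are spanned by the monomials in $x_1$ and $F$. Restrict to the hyperplane $x_1=1$ and write $\fn$ as in \eqref{eq:tri}. Then every $\fn$-invariant polynomial of degree at most two is constant.

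In particular $x$ is not invariant, so ${\rm pr}(\fn)$ contains a field $\partial_x+(b+\alpha x)\partial_y$. This field does not span ${\rm pr}(\fn)$, since $y-bx-\alpha x^2/2$ is not invariant either. Hence $\fn$ contains fields
\[
\partial_y+\ell_1\partial_z,\qquad\partial_x+\alpha x\partial_y+\ell_2\partial_z,
\]
with $\ell_1,\ell_2$ affine in $x,y$. As $\partial_z$ commutes with $\fn$, the polynomial $\partial_zF$ is invariant, hence constant. It is nonzero, for otherwise $F$ would be constant. So we may write $F=z-f(x,y)$, with $f_y=\ell_1$ and $f_x=\ell_2-\alpha x\ell_1$.

Irreducibility gives $\deg f=3$, so $\alpha\ne0$. Equality of the mixed derivatives shows that $\ell_1$ does not depend on $y$. Thus $f=\beta xy-\alpha\beta x^3/3+cx^2$ plus an affine function, with $\beta\ne0$. An affine change of coordinates yields $F=z-xy+x^3/3$.

Put $(x,y,z)=(x_2,x_3,x_4)$. The matrices $Z$ and $Z^2$ of C4 induce the fields $\partial_x+x\partial_y+y\partial_z$ and $\partial_y+x\partial_z$, which kill $F$. Given an element of $\g$, subtract a multiple of $I$ to obtain an affine field tangent to $\{F=0\}$. Then subtract a combination of $Z$ and $Z^2$ so that it vanishes at the origin. The resulting linear field has $z$, $xy$ and $x^3$ as eigenvectors with a common eigenvalue, so it is a multiple of $\dg(0,1,2,3)$. Hence $\g$ is C4.

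{\it Existence.} Up to constants, $P$ equals $x_1^2F$, $x_1x_2F$, $(x_1^2+x_3^2)F$ and $x_1F$ in the four cases, which distinguishes them. In C1, C2 and C4 the components of $\Omega$ are given by the signs of the factors. Using $F$ as a coordinate in place of $x_4$ shows that they are contractible, so the stabilizers are trivial. In C3 the group is simply transitive on each of the sets $\{\pm\det>0\}$, by the QR decomposition. In C1--C3, the sign matrices with $s_1s_4=s_2s_3$ normalize $\g$ and are transitive on the components. In C4 the same holds for the group generated by $-I$ and $\dg(1,-1,1,-1)$.
\end{proof}

\section{The non-solvable groups}\label{sec:nonsolv}

\begin{proposition}\label{prop:D}
The non-solvable wavelet algebras for $d=4$ are classified by {\rm A20} and {\rm D1--D6}. For $d=3$ the only one is $\so(3)\oplus\langle I\rangle$.
\end{proposition}

\begin{proof}
Suppose first that $d=4$ and $\fk=\so(3)$, fixing $e_1$. A $\fk$-invariant complement of $\fk$ in $\g$ is isomorphic to $V=\R\oplus\R^3$. By Schur's lemma it is spanned, modulo $\fk$, by
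\[
X=1\oplus aI,\qquad Y_u=\begin{bmatrix}0&bu^T\\u&0\end{bmatrix}\quad(u\in\R^3).
\]
The matrix $[X,Y_u]-(a-1)Y_u$ kills $e_1$, so it lies in $\fk$. This forces $b(a-1)=0$. For $b=0$ we get A20, and for $b<0$ we get D6. For $b>0$ we get $\so(3,1)\oplus\langle I\rangle$, which has noncompact stabilizers at spacelike vectors.

In all other cases $\dim\g\le5$. A Levi subalgebra $\fs$ is then $\sla$ or $\so(3)$, and the radical $\fr$ has dimension at most two. Since $\R^d\rtimes H$ is nonunimodular, $\g$ is not perfect. This excludes $\fr=0$ and $\sla\ltimes\R^2$, so $\fr\ne0$ commutes with $\fs$. We go through the $\fs$-modules $V$, described by the dimensions of their irreducible summands.

Let $\fs=\sla$. In the modules $2+1$ and $2+1+1$, every vector is killed by a nonzero nilpotent element. In $3$ and $3+1$, the vectors of an open set are killed by hyperbolic elements. Both contradict Lemma \ref{lem:crit}(i).

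In the module $4$ of binary cubics, $\fr=\R I$. By Schur's lemma the normalizer is generated by the scalars and the image of $\GL(2,\R)$. It preserves the number of real linear factors of a cubic, which contradicts Lemma \ref{lem:crit}(ii).

In the module $2+2$, $\fs$ acts on $2\times2$ matrices from the left and $\fr\subset\gl(2,\R)$ acts from the right. An open orbit exists exactly when $\tr|_\fr\ne0$, and then $\Omega=\{\det\ne0\}$. If $\dim\fr=1$ we obtain D1, with trivial stabilizers. The centre of $\g$ acts as two copies of $\R M^T$, so it determines the similarity class of $M$. If $\dim\fr=2$, the ideal $\fr\cap\sla$ is a line $\R B$, and the stabilizer of the identity matrix is generated by $\xi\mapsto[\xi,B]$. Compactness makes $B$ similar to a multiple of $J$. Then $\fr=\langle I,J\rangle$, and we obtain D2, whose stabilizers are circles. In both cases left multiplication by $\dg(1,-1)$ normalizes $\g$ and exchanges the two components.

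Let $\fs=\so(3)$. The modules $3$ and $3+1$ have commutants $\R$ and $\R^2$, and an open orbit requires $\fr$ to be the whole commutant. This gives $\so(3)\oplus\langle I\rangle$ and D5. The module $4$ has the quaternions as commutant. Here $\fr$ is not purely imaginary, since otherwise $\g$ would preserve spheres. Up to conjugacy, $\fr$ is therefore $\R(1+ia)$ with $a\ge0$, or $\C$. This gives D3 and D4, and $a$ is read off from the eigenvalues of the centre.

Finally, in D3--D6 the stabilizers are closed subgroups of ${\rm O}(4)$, and Lemma \ref{lem:crit} applies with $\Gamma=\{\pm I\}$.
\end{proof}

Theorem \ref{thm:hyp} and Propositions \ref{prop:A}, \ref{prop:B}, \ref{prop:C} and \ref{prop:D} together prove Theorem \ref{thm:main}(a) and Corollary \ref{cor:3}.

\section{Compactly supported admissible vectors and atoms}\label{sec:atoms}

We use the terminology of \cite[Section 6]{CFO}. A weight $v$ on $\R^d\rtimes H$ is polynomially bounded if $v(x,h)\le C(1+|x|)^s(1+\|h\|)^s$ for some $C$ and $s$. An atom for $v$ is a nonzero $\psi$ for which the local maximal function of $\mathcal W_\psi\psi$ lies in ${\rm L}^1_v$. Atoms for $v=1$ are admissible. Fix $\xi_0\in\eO$, let $\varrho(\xi)={\rm dist}(\xi,\R^d\setminus\eO)$, and put
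\[
A(\xi)=\min\left(\frac{\varrho(\xi)}{1+\sqrt{|\xi|^2-\varrho(\xi)^2}},\ \frac1{1+|\xi|}\right).
\]
We need two known criteria, both recalled in \cite[Section 6.2]{CFO}.
\begin{enumerate}
\item[(I)] \cite{Fu96} Define $\Phi(h^T\xi_0)=\Delta_H(h)/|\det h|$. A nonzero $\psi\in{\rm L}^2(\R^d)$ is admissible if and only if $\int_\eO|\widehat\psi|^2\Phi<\infty$.
\item[(II)] \cite{FuAt,FRT} If $\|h^{\pm1}\|\le CA(h^T\xi_0)^{-e}$ on $H$ for some $C$ and $e$, then every polynomially bounded weight has atoms in $C_c^\infty(\R^d)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The group $H^T$ is a finite union of cosets $Gg_j$. It therefore suffices to prove $\|g^{\pm1}\|\le CA(g\xi_0)^{-e}$ on $G$, for every base point $\xi_0\in\eO$. The constants $C$ and $e$ may change from line to line.

If $\g$ is solvable, let $p_1,\dots,p_k$ be the real irreducible factors of $P$. Otherwise take $x_0$ in A20, $\det$ in D1 and D2, $|\xi|^2$ in D3, D4 and D6, and the pair $x_1$, $x_2^2+x_3^2+x_4^2$ in D5. In all cases $\eO=\{p_1\cdots p_k\ne0\}$, and
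\[
\chi(g)=\bigl(\log|p_j(g\xi_0)/p_j(\xi_0)|\bigr)_j
\]
is a homomorphism onto a subspace of $\R^k$. Its kernel $K$ is connected. The orbit $K\xi_0$ is the intersection of $G\xi_0$ with a level set of the $p_j$, so it is closed in $\R^4$.

Let $K'$ be the identity component of the Zariski closure of $K$. For A13, and for A10 with $\sigma=0$, we have $K'={\rm SO}(2)\ltimes\exp\fn$. In the other cases under consideration the list shows that $K$ is a compact group times a normal unipotent group, or ${\rm SL}(2,\R)$, or ${\rm SL}(2,\R){\rm SO}(2)$. Then $K'=K$. In every case $K'\xi_0=K\xi_0$, and the stabilizer in $K'$ is compact. The orbit map $K'\to\R^4$ is thus proper and semialgebraic. Finite semialgebraic functions of one variable grow at most polynomially, so
\begin{equation}\label{eq:K}
\|g'^{\pm1}\|\le C(1+|g'\xi_0|)^e\qquad(g'\in K).
\end{equation}

The \L ojasiewicz inequality for polynomials \cite{Ho} gives $|p_j(\xi)|^{\pm1}\le CA(\xi)^{-e}$ on $\eO$. Choose a linear right inverse $Y$ of $d\chi$ on its image, and write $g=\exp(Y\chi(g))\,g'$ with $g'\in K$. Then
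\[
\|\exp(\pm Y\chi(g))\|\le\exp(C|\chi(g)|)\le CA(g\xi_0)^{-e}.
\]
Since $|g\xi_0|\le A(g\xi_0)^{-1}$, a bound of the same form holds for $|g'\xi_0|$. By \eqref{eq:K} it holds for $\|g'^{\pm1}\|$, and hence for $\|g^{\pm1}\|$. Now apply (II).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (c) we may assume that $\g$ is solvable. For $g=h^T\in G$ we have $\Delta_H(h)=\det\Ad g$. By \eqref{eq:P}, the function $\Phi|P|$ is therefore constant on each of the finitely many components of $\eO$. Choose $0\ne\phi\in C_c^\infty(\R^4)$ and define $\psi\in C_c^\infty(\R^4)$ by $\widehat\psi=P\widehat\phi$. Then
\[
\int_\eO|\widehat\psi|^2\Phi\le C\int_{\R^4}|P|\,|\widehat\phi|^2<\infty,
\]
so $\psi$ is admissible by (I).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AEM} T. A\"it Aissa, S. El Bourkadi, M. W. Mansouri, \emph{Left-symmetric structures on three-dimensional real Lie algebras}, arXiv:2606.29317.
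\bibitem{Alb} G. S. Alberti, S. Dahlke, F. De Mari, E. De Vito, H. F\"uhr, \emph{Recent progress in shearlet theory: systematic construction of shearlet dilation groups, characterization of wavefront sets, and new embeddings}, arXiv:1605.02873.
\bibitem{Aus} L. Auslander, \emph{Simply transitive groups of affine motions}, Amer. J. Math. 99 (1977), 809--826.
\bibitem{Bai} C. Bai, \emph{Bijective 1-cocycles and classification of 3-dimensional left-symmetric algebras}, arXiv:0710.2609.
\bibitem{CFO} B. Currey, H. F\"uhr, V. Oussa, \emph{A classification of continuous wavelet transforms in dimension three}, arXiv:1610.07739.
\bibitem{DO} J. Der\'e, M. Origlia, \emph{Simply transitive NIL-affine actions of solvable Lie groups}, arXiv:2004.12774.
\bibitem{FG} D. Fried, W. M. Goldman, \emph{Three-dimensional affine crystallographic groups}, Adv. Math. 47 (1983), 1--49.
\bibitem{Fu96} H. F\"uhr, \emph{Wavelet frames and admissibility in higher dimensions}, J. Math. Phys. 37 (1996), 6353--6366.
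\bibitem{Fu98} H. F\"uhr, \emph{Continuous wavelet transforms with abelian dilation groups}, J. Math. Phys. 39 (1998), 3974--3986.
\bibitem{FuCuba} H. F\"uhr, \emph{Continuous wavelet transforms from semidirect products}, Cienc. Mat. (Havana) 18 (2000).
\bibitem{Fu10} H. F\"uhr, \emph{Generalized Calder\'on conditions and regular orbit spaces}, arXiv:0903.0463.
\bibitem{FuCo} H. F\"uhr, \emph{Coorbit spaces and wavelet coefficient decay over general dilation groups}, arXiv:1208.2196.
\bibitem{FuAt} H. F\"uhr, \emph{Vanishing moment conditions for wavelet atoms in higher dimensions}, arXiv:1303.3135.
\bibitem{FRT} H. F\"uhr, R. Raisi Tousi, \emph{Simplified vanishing moment criteria for wavelets over general dilation groups, with applications to abelian and shearlet dilation groups}, arXiv:1407.0824.
\bibitem{GP} I. M. Gelfand, V. A. Ponomarev, \emph{Remarks on the classification of a pair of commuting linear transformations in a finite-dimensional space}, Funct. Anal. Appl. 3 (1969), 325--326.
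\bibitem{GST} M. Ghandehari, A. Syzdykova, K. F. Taylor, \emph{A four dimensional continuous wavelet transform}, Contemp. Math. 603 (2013).
\bibitem{GMNS} M. Granger, D. Mond, A. Nieto-Reyes, M. Schulze, \emph{Linear free divisors and the global logarithmic comparison theorem}, arXiv:math/0607045.
\bibitem{GA} M. Guediri, K. Al-Balawi, \emph{Complete left-invariant affine structures on solvable non-unimodular three-dimensional Lie groups}, arXiv:1410.6939.
\bibitem{Ho} L. H\"ormander, \emph{On the division of distributions by polynomials}, Ark. Mat. 3 (1958), 555--568.
\bibitem{SK} M. Sato, T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.
\end{thebibliography}

\end{document}
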